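\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{La}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newenvironment{Prf}{\begin{proof}[\normalfont\bfseries Proof]}{\end{proof}}

\newcommand{\mset}[1]{\{\!\{ #1 \}\!\}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}
\title{Restrictions to a principal $A_1$-subgroup:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lübeck has found all simple simply-connected complex algebraic groups whose
irreducible representations can be recovered, up to graph automorphisms, from
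their restrictions to a principal $A_1$-subgroup. We give a short proof of his
theorem which needs no lists of roots and no determinants. A single argument,
based on the Frobenius map, covers the five exceptional types together with
$A_2$, $A_4$ and $D_4$.
\end{abstract}

\section{Introduction}\label{secIntro}

Throughout, $G$ is a simple simply-connected algebraic group over $\C$ and $A$
is a \emph{principal $A_1$-subgroup} of $G$, that is, a homomorphic image of
$\SL_2$ containing a regular unipotent element. For a dominant weight
$\lambda$ let $V(\lambda)$ be the irreducible $G$-module of highest weight
$\lambda$.

Nadimpalli, Pattanayak and Prasad~\cite[\S10]{npp} considered whether
$V(\lambda)|_A$ determines $\lambda$. The complete answer is the following
theorem of Lübeck~\cite[Thm.~1]{lue}. Here the identity counts as a graph
automorphism.

\begin{Thm}\label{thmMain}
Let $G$ have rank at most $4$, or type $B_l$, $C_l$, $E_6$, $E_7$ or $E_8$, or
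type $D_l$ where $l$ is not a power of $4$. If
$V(\lambda)|_A \cong V(\mu)|_A$, then a graph automorphism maps $\lambda$ to
$\mu$. In particular $\lambda=\mu$ unless the type is $A_l$, $D_l$ or $E_6$.

In each of the remaining types, $A_l$ with $l \geq 5$ and $D_l$ with $l=4^m$,
$m \geq 2$, there are dominant weights $\lambda$, $\mu$ with
$V(\lambda)|_A \cong V(\mu)|_A$ which are not related by a graph automorphism.
\end{Thm}

The proof in~\cite{lue} treats $G_2$, $F_4$, $E_6$, $E_8$ and the classical
types of small rank one by one, using the partial order on the coroots. For
$E_7$ it shows that certain power sums $S_d$ of the coroots generate the
invariants of the Weyl group, by evaluating a $7\times 7$ Jacobian determinant
modulo $19$; similar computations give second proofs for $G_2$, $F_4$ and
$E_8$. The infinite series $B_l$, $C_l$, $D_l$ are also handled with
invariants. As reported there, Serre had used invariants for $E_7$ and $E_8$;
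we know his work only from this report. For $E_8$ the generating property of
the $S_d$ goes back at least to Mehta~\cite{mehta}.

We keep the power sums, but we regard them as invariants of the full
automorphism group of the root system, and we replace the computations by the
following observation. In the types $A_2$, $A_4$, $D_4$, $G_2$, $F_4$, $E_6$,
$E_7$, $E_8$, every generating invariant of degree $d>2$ has $d-1$ equal to a
power of a prime~$p$. Apart from three cases, reduction modulo $p$ shows that
the hypersurface $S_d=0$ is smooth, whereas any expression in invariants of
lower degree is singular. The three cases follow from Fermat's little theorem.

Section~\ref{secRestr} recalls the known translation of the problem into one
about multisets. The argument just sketched is carried out in
Section~\ref{secExc}. In Section~\ref{secClassical} we treat $B_l$, $C_l$,
$D_l$ with the generating function method of Lambek and Moser~\cite{lm}, and
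we verify one family of counterexamples for $D_l$ and one for $A_l$.

\subsection{Notation}

We fix a maximal torus of $G$ with character group $X$, cocharacter group $Y$
and pairing $\langle\cdot,\cdot\rangle$. Let $\Phi \supset \Phi^+$ be the
roots and the positive roots, and let $W$ be the Weyl group. The simple roots
$\alpha_1,\ldots,\alpha_l$ and fundamental weights $\omega_1,\ldots,\omega_l$
are numbered as in~\cite[Planches]{bou}, which is our source for all data on
root systems. We put $\rho=\sum_i\omega_i$ and
$2\rho^\vee=\sum_{\alpha\in\Phi^+}\alpha^\vee$. Elements of $X_\C=\C\otimes X$
are written $x=\sum_i x_i\omega_i$, so $x_i=\langle x,\alpha_i^\vee\rangle$,
and $R=\C[x_1,\ldots,x_l]$.

Let $\Gamma \geq W$ be the group of all automorphisms of the root system
$\Phi$. It also permutes the coroots, compatibly with the pairing. The graph
automorphisms are the elements of $\Gamma$ which permute the simple roots.

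\subsection{The principal $A_1$-subgroup}

By~\cite{kostant} the principal $A_1$-subgroups are all conjugate, and we may
take for $A$ the image of a homomorphism $\SL_2\to G$ which sends
$\mathrm{diag}(t,t^{-1})$ to $2\rho^\vee(t)$. A module for $\SL_2$ is
determined by its character on the diagonal matrices. So, if $\chi_\lambda$ is
the character of $V(\lambda)$, then $V(\lambda)|_A\cong V(\mu)|_A$ holds
exactly when $\chi_\lambda(2\rho^\vee(t))=\chi_\mu(2\rho^\vee(t))$ for all $t$.

\section{Description of restrictions}\label{secRestr}

The contents of this section are known, see~\cite{npp} and~\cite[\S2]{lue}.
We include the short proofs.

\begin{Def}
For a dominant weight $\lambda$ let $M(\lambda)$ be the multiset of positive
integers $\mset{\langle\lambda+\rho,\alpha^\vee\rangle \mid \alpha\in\Phi^+}$.
\end{Def}

\begin{Pro}\label{proRestr}
We have $V(\lambda)|_A\cong V(\mu)|_A$ if and only if $M(\lambda)=M(\mu)$.
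\end{Pro}
\begin{Prf}
For $x\in X$ put
\[ \Delta_x(t)=\sum_{w\in W}\det(w)\,t^{\langle wx,2\rho^\vee\rangle}
 =\prod_{\alpha\in\Phi^+}
 \bigl(t^{\langle x,\alpha^\vee\rangle}-t^{-\langle x,\alpha^\vee\rangle}\bigr).\]
The second equality is Weyl's denominator identity for the system of coroots,
and Weyl's character formula gives
$\chi_\lambda(2\rho^\vee(t))=\Delta_{\lambda+\rho}(t)/\Delta_\rho(t)$; for
both see~\cite[24.3]{humlie}. So $M(\lambda)$ determines the restriction.

Conversely, the restriction determines $\Delta_{\lambda+\rho}$. Division by
the leading term gives $\prod_{m\in M(\lambda)}(1-t^{-2m})$. The highest
non-constant term of this product shows the least element of $M(\lambda)$. We
cancel the corresponding factor and repeat.
\end{Prf}

\begin{La}\label{laOrbit}
Let $\lambda$, $\mu$ be dominant. If $\gamma(\lambda+\rho)=\mu+\rho$ with
$\gamma\in\Gamma$, then $\gamma$ is a graph automorphism and
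$\gamma(\lambda)=\mu$.
\end{La}
\begin{Prf}
Both $\lambda+\rho$ and $\mu+\rho$ are positive precisely on the positive
coroots. Hence $\gamma$ preserves $\Phi^+$, so it permutes the simple roots
and fixes $\rho$.
\end{Prf}

\section{Exceptional groups and types $A_2$, $A_4$, $D_4$}\label{secExc}

In this section $G$ has one of the eight types in Table~\ref{tab}. Let
$(\cdot,\cdot)$ be a $W$-invariant scalar product. For $\beta\in\Phi$ and
$d\geq 1$ we define
\[ N_\beta=\frac2l\sum_{\alpha\in\Phi}\frac{(\beta,\beta)}{(\alpha,\alpha)},
\qquad
S_d(x)=\sum_{\alpha\in\Phi}\langle x,\alpha^\vee\rangle^d
\in\Z[x_1,\ldots,x_l]. \]
If all roots have the same length then $N_\beta=2|\Phi|/l$. Clearly
$S_d\in R^\Gamma$.

\begin{table}[ht]
\[ \begin{array}{c|c|l|l}
\textrm{type} & N_\beta & D & d-1 \textrm{ for } d\in D,\ d>2\\ \hline
A_2 & 6      & 2,6                   & 5\\
G_2 & 8,\,24 & 2,6                   & 5\\
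A_4 & 10     & 2,4,6,8,10            & 3,5^*,7,9\\
D_4 & 12     & 2,6,8,12              & 5,7,11\\
F_4 & 18,\,36& 2,6,8,12              & 5,7,11\\
E_6 & 24     & 2,6,8,10,12,14,18     & 5,7,9^*,11,13,17\\
E_7 & 36     & 2,6,8,10,12,14,18     & 5,7,9^*,11,13,17\\
E_8 & 60     & 2,8,12,14,18,20,24,30 & 7,11,13,17,19,23,29
\end{array} \]
\caption{All entries of the last column are prime powers. Those without a star
are coprime to the $N_\beta$.}\label{tab}
\end{table}

\begin{Thm}\label{thmGen}
With $D$ as in Table~\ref{tab} we have $R^\Gamma=\C[S_d\mid d\in D]$.
\end{Thm}

\subsection{The invariants of $\Gamma$}

We use Chevalley's theorem: the invariants of a Weyl group of rank $l$ are
generated by $l$ algebraically independent homogeneous polynomials, the basic
invariants. See~\cite[3.5]{humrg}, and~\cite[3.7]{humrg} for their degrees.

\begin{La}\label{laGen}
The algebra $R^\Gamma$ has homogeneous generators $g_d$, $d\in D$, with
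$\deg g_d=d$, such that all $g_d$ with $d<\max D$ vanish at a common point
$v\neq0$ of $X_\C$.
\end{La}
\begin{Prf}
In types $G_2$, $F_4$, $E_7$, $E_8$ we have $\Gamma=W$. In type $D_4$ the
group $\Gamma$ is the Weyl group of type $F_4$, because the long roots of
$F_4$ form a system $D_4$ and both groups have order $1152$. In these five
cases we take the basic invariants of $\Gamma$.

In types $A_2$, $A_4$, $E_6$ we have $\Gamma=W\times\{\pm1\}$. Write $f_e$ for
the basic invariant of $W$ of degree $e$. Then $R^\Gamma$ is spanned by the
monomials in the $f_e$ of even total degree, so we can take the following
generators.
\[ \begin{array}{c|l|l}
 & e & g_d\\ \hline
A_2 & 2,3          & f_2,\ f_3^2\\
A_4 & 2,3,4,5      & f_2,\ f_4,\ f_3^2,\ f_3f_5,\ f_5^2\\
E_6 & 2,5,6,8,9,12 & f_2,\ f_6,\ f_8,\ f_5^2,\ f_{12},\ f_5f_9,\ f_9^2
\end{array} \]

In all eight cases the last generator is a power of one basic invariant, and
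every other generator is divisible by one of the remaining $l-1$ basic
invariants. Any $l-1$ homogeneous polynomials of positive degree in $l$
variables have a common zero $v\neq0$.
\end{Prf}

\subsection{Power sums modulo a prime}

For $\beta\in\Phi$ and $x\in X_\C$ we have the standard identity
\begin{equation}\label{eqKilling}
\sum_{\alpha\in\Phi}\langle\beta,\alpha^\vee\rangle\langle x,\alpha^\vee\rangle
 =N_\beta\,\langle x,\beta^\vee\rangle .
\end{equation}
Indeed, the left side is the value at $\beta$, $x$ of a $W$-invariant bilinear
form. As $W$ is irreducible on $X_\C$, it equals $\kappa\cdot(\beta,x)$ for a
constant $\kappa$. Taking traces gives
$l\kappa=\sum_\alpha 4/(\alpha,\alpha)$, and
$(\beta,x)=\frac12(\beta,\beta)\langle x,\beta^\vee\rangle$.

The next lemma is the main step. It rests on the familiar fact that Hermitian
hypersurfaces in characteristic $p$ are smooth, see~\cite{bc}. (Modulo $p$ the
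polynomial $2S_{p+1}$ is also the image of $S_2$ under the first Steenrod
operation, which topologists have computed explicitly for exceptional groups,
see for example~\cite{hko}. We need nothing from these papers.)

\begin{La}\label{laSmooth}
Let $q>1$ be a power of a prime $p$ which divides none of the $N_\beta$. Then
the differential of $S_{q+1}$ is non-zero at every point $v\neq0$ of $X_\C$.
\end{La}
\begin{Prf}
Put $x^{(q)}=\sum_j x_j^q\,\omega_j$. The linear forms
$\langle x,\alpha^\vee\rangle$ have integer coefficients, so
$\langle x,\alpha^\vee\rangle^q\equiv\langle x^{(q)},\alpha^\vee\rangle$
modulo $p\,\Z[x_1,\ldots,x_l]$. Let $\partial_i$ be the derivative in the
direction $\alpha_i$. By~\eqref{eqKilling},
\[ \partial_iS_{q+1}
 =(q+1)\sum_{\alpha\in\Phi}\langle\alpha_i,\alpha^\vee\rangle
   \langle x,\alpha^\vee\rangle^q
 \equiv N_{\alpha_i}\langle x^{(q)},\alpha_i^\vee\rangle
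 =N_{\alpha_i}x_i^q \pmod p. \]
Thus $\partial_iS_{q+1}=N_{\alpha_i}x_i^q+p\,h_i$, where $h_i$ is a form of
degree $q$ with integer coefficients.

Extend the $p$-adic absolute value $|\cdot|_p$ from $\Q$ to $\C$, and choose a
coordinate $v_i$ of $v$ with $|v_i|_p$ maximal. The ultrametric inequality
gives
\[ |p\,h_i(v)|_p<|v_i|_p^q=|N_{\alpha_i}v_i^q|_p, \]
so $\partial_iS_{q+1}(v)\neq0$.
\end{Prf}

For the three starred entries of Table~\ref{tab} we use the following lemma
instead.

\begin{La}\label{laThree}
Let $d=6$ in type $A_4$, and $d=10$ in types $E_6$ and $E_7$. Then $S_2$ does
not divide $S_d$.
\end{La}
\begin{Prf}
Let $p$ be the prime $d+1$, and normalize $(\alpha,\alpha)=2$ for the roots.
Then $S_2(x)=N\cdot(x,x)$ by~\eqref{eqKilling}, where $N$ is the common value
of the $N_\beta$. Since $S_2(\alpha_1)=2N$ is prime to $p$, we have
$S_2\not\equiv0\pmod p$. If $S_2$ divided $S_d$, then by Gauss's lemma the
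quotient would have rational coefficients with denominators prime to $p$. So
it suffices to find $u\in X$ with $p\mid S_2(u)$ and $p\nmid S_d(u)$.

We take $u=\omega_i+\omega_j$ as below. The three summands of $(u,u)$ are read
off from the inverse Cartan matrix, and $\Psi$ is the subsystem generated by
the simple roots other than $\alpha_i$ and $\alpha_j$.
\[ \renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c|c|c}
 & p & u & (u,u) & S_2(u) & \Psi & |\Phi|-|\Psi|\\ \hline
A_4 & 7  & \omega_1+\omega_3 & \frac45+2\cdot\frac25+\frac65
    & 4\cdot7   & A_1A_1 & 20-4=16\\
E_6 & 11 & \omega_1+\omega_5 & \frac43+2\cdot\frac43+\frac{10}3
    & 16\cdot11 & A_3A_1 & 72-14=58\\
E_7 & 11 & \omega_1+\omega_7 & 2+2\cdot1+\frac32
    & 18\cdot11 & D_5    & 126-40=86
\end{array} \]
The coefficients of the highest root show that
$|\langle u,\alpha^\vee\rangle|\leq3$ for all $\alpha\in\Phi$. Hence $p$
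divides $\langle u,\alpha^\vee\rangle$ exactly when $\alpha\in\Psi$. By
Fermat's little theorem $S_d(u)\equiv|\Phi|-|\Psi|\not\equiv0\pmod p$.
\end{Prf}

\subsection{Conclusion}

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thmGen}]
For $d\in D$ write $S_d=c\,g_d+P$, where $c\in\C$ and $P$ is a linear
combination of monomials of total degree $d$ in the $g_e$ with $e<d$. By
induction on $d$ it is enough to show that $c\neq0$. For $d=2$ this holds
because $P=0$ and $S_2\neq0$. So let $d>2$, and suppose that $S_d=P$.

Every monomial in $P$ has at least two factors $g_e$, and all of them vanish
at the point $v$ of Lemma~\ref{laGen}. So the differential of $S_d$ vanishes
at $v$. This contradicts Lemma~\ref{laSmooth} with $q=d-1$, unless $d-1$ is
starred.

In the starred cases the monomials have degree $6$ in $g_2,g_4$, or degree
$10$ in $g_2,g_6,g_8$. Each of them contains the factor $g_2$, which is a
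scalar multiple of $S_2$. This contradicts Lemma~\ref{laThree}.
\end{proof}

\begin{Cor}\label{corExc}
For the types in Table~\ref{tab}, $M(\lambda)=M(\mu)$ implies that a graph
automorphism maps $\lambda$ to $\mu$.
\end{Cor}
\begin{Prf}
All $d\in D$ are even, so $S_d(\lambda+\rho)=2\sum_{m\in M(\lambda)}m^d$. By
Theorem~\ref{thmGen} every $\Gamma$-invariant has the same value at
$\lambda+\rho$ and $\mu+\rho$. Invariants separate the orbits of $\Gamma$: take
a polynomial which is $0$ on one orbit and $1$ on another, and average it over
$\Gamma$. So Lemma~\ref{laOrbit} applies.
\end{Prf}

\section{Classical types}\label{secClassical}

\subsection{Types $B_l$, $C_l$ and $D_l$}

Here we include $A_1=B_1$ and $A_3=D_3$. It was observed in~\cite[\S5]{lue}
that in type $D_l$ our question is an instance of Moser's problem of
recovering a multiset from its pairwise sums, which was solved by Selfridge
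and Straus~\cite{ss}. The generating functions introduced for that problem
in~\cite{lm} handle all three series at once.

In a suitable basis $\varepsilon_1,\ldots,\varepsilon_l$ of $\Q\otimes Y$ the
coroots are the $\pm\varepsilon_i\pm\varepsilon_j$ with $i<j$, together with
the $\pm2\varepsilon_i$ in type $B_l$ and the $\pm\varepsilon_i$ in type
$C_l$. So $\Gamma$ contains all signed permutations of the $\varepsilon_i$.

For a dominant weight $\lambda$ let $Z(\lambda)$ be the multiset of the $2l$
numbers $\pm\langle\lambda+\rho,\varepsilon_i\rangle$, with one extra $0$ in
type $C_l$. We put
\[ n=|Z(\lambda)|,\qquad F_\lambda(s)=\sum_{z\in Z(\lambda)}e^{zs},\qquad
\eta=\begin{cases}\phantom{-}1&\textrm{in type }B_l,\\
-1&\textrm{in types }C_l,\ D_l.\end{cases} \]
Consider the sums over all unordered pairs of members of $Z(\lambda)$, where a
member may be paired with itself only in type $B_l$. These sums are the values
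of $\lambda+\rho$ on the coroots, together with $l$ zeroes. In other words,
\[ \tfrac12\bigl(F_\lambda(s)^2+\eta F_\lambda(2s)\bigr)
 =l+\sum_{m\in M(\lambda)}(e^{ms}+e^{-ms}). \]
Distinct exponential functions are linearly independent. Therefore, with
$H=F_\lambda-F_\mu$, the condition $M(\lambda)=M(\mu)$ is equivalent to
\begin{equation}\label{eqLM}
\bigl(F_\lambda(s)+F_\mu(s)\bigr)\,H(s)=-\eta\,H(2s).
\end{equation}

\begin{Pro}\label{proBCD}
Let $G$ have type $B_l$ or $C_l$, or type $D_l$ where $l$ is not a power
of~$4$. If $M(\lambda)=M(\mu)$, then a graph automorphism maps $\lambda$ to
$\mu$.
\end{Pro}
\begin{Prf}
Suppose that $H\neq0$. The function $H$ is even and $H(0)=0$, so its Taylor
series starts with a term of degree $2k$ for some $k\geq1$. Comparing the
terms of this degree in~\eqref{eqLM} gives $2n=-\eta\,4^k$. Thus $\eta=-1$ and
$n$ is even, which means that the type is $D_l$ with $l=4^{k-1}$. This was
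excluded.

Hence $Z(\lambda)=Z(\mu)$. So a signed permutation maps $\lambda+\rho$ to
$\mu+\rho$, and Lemma~\ref{laOrbit} applies.
\end{Prf}

The following examples are those of~\cite[\S5]{lue}, and the underlying sets
come from~\cite{ss,lm}. They can be checked directly with~\eqref{eqLM}.

\begin{Pro}\label{proD}
In type $D_l$ with $l=4^m$, $m\geq2$, there are dominant weights $\lambda$,
$\mu$ with $M(\lambda)=M(\mu)$ which are not related by a graph automorphism.
\end{Pro}
\begin{Prf}
The $4l$ sums $\pm\frac12\pm1\pm2\pm\ldots\pm2^{2m}$ are distinct elements of
$\frac12+\Z$. Let $Z_0$ and $Z_1$ be the sets of those with an even,
respectively odd, number of minus signs. Each set has $2l$ elements, and it is
stable under negation because the number $2m+2$ of summands is even.

Let $y_1>\ldots>y_l$ be the positive elements of $Z_0$. The simple coroots are
the $\varepsilon_i-\varepsilon_{i+1}$ and $\varepsilon_{l-1}+\varepsilon_l$,
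and the numbers $y_i-y_{i+1}$ and $y_{l-1}+y_l$ are positive integers. So
$\langle\lambda+\rho,\varepsilon_i\rangle=y_i$ defines a dominant weight with
$Z(\lambda)=Z_0$. Likewise we get $\mu$ with $Z(\mu)=Z_1$. Now
\[ F_\lambda(s)\pm F_\mu(s)=\prod_{j=-1}^{2m}\bigl(e^{2^js}\pm e^{-2^js}\bigr), \]
and multiplying these two equations gives~\eqref{eqLM}.

As $l>4$, the only non-trivial graph automorphism is the sign change of
$\varepsilon_l$. It does not alter $Z(\lambda)$, and $Z(\lambda)\neq Z(\mu)$.
\end{Prf}

\subsection{Type $A_l$}

Let $\lambda+\rho=\sum_ic_i\omega_i$ and
$U_\lambda(t)=\sum_{k=0}^lt^{c_1+\ldots+c_k}$. The elements of $M(\lambda)$
are the sums of consecutive $c_i$, so
\begin{equation}\label{eqHom}
U_\lambda(t)\,U_\lambda(t^{-1})=l+1+\sum_{m\in M(\lambda)}(t^m+t^{-m}).
\end{equation}
As pointed out in~\cite[\S4]{lue}, we are looking for homometric sets of
integers. We use the standard device of reversing one factor of a polynomial,
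see~\cite{rs}. The family below works for all $l\geq5$; its first member
belongs to the known two-parameter family for $l=5$ quoted in~\cite[\S4]{lue}.

\begin{Pro}\label{proA}
In type $A_l$ with $l\geq5$ let $\lambda+\rho$ and $\mu+\rho$ have the
coordinates
\[ (4,2,5,\underbrace{1,\ldots,1}_{l-5},2,1)\quad\textrm{and}\quad
   (1,6,2,2,\underbrace{1,\ldots,1}_{l-5},3). \]
Then $M(\lambda)=M(\mu)$, and no graph automorphism maps $\lambda$ to $\mu$.
\end{Pro}
\begin{Prf}
Write $[k]=(1-t^k)/(1-t)$, and let $Q=1-t+t^3$ and
$Q^*=t^3Q(t^{-1})=1-t^2+t^3$. For $k\geq3$ we have
\[ Q\cdot[k]=1+t^3[k-3]+t^{k+1}+t^{k+2},\qquad
   Q^*\cdot[k]=1+t+t^3[k-3]+t^{k+2}. \]
With $P=[3]-t^5+t^8[l-1]$ this yields
\begin{align*}
QP   &=1+t^4+t^6+t^{11}[l-4]+t^{l+8}+t^{l+9}=U_\lambda,\\
Q^*P &=1+t+t^7+t^9+t^{11}[l-4]+t^{l+9}=U_\mu.
\end{align*}
Since $Q(t)Q(t^{-1})=Q^*(t)Q^*(t^{-1})$, equation~\eqref{eqHom} shows that
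$M(\lambda)=M(\mu)$. Graph automorphisms permute the coordinates, and the
entry $6$ occurs only in $\mu+\rho$.
\end{Prf}

Corollary~\ref{corExc} and Proposition~\ref{proBCD} cover all types in the
first part of Theorem~\ref{thmMain}, and Propositions~\ref{proD}
and~\ref{proA} cover those in the second part. In view of
Proposition~\ref{proRestr}, the theorem is proved.

\section{AI disclosure}

This note was written by Claude, an AI model made by Anthropic. No computer
algebra was used, and none is needed to check the proofs.

\end{document}
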